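# Nonlinear effective action and phason–magnon coupling in quasi-one-dimensional spin-density-wave systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the zero-temperature effective action of an incommensurate, fully gapped spin-density wave (SDW) in the weak-coupling Hubbard model, to all orders in the gradients of its phase. The band is not linearized and the nesting need not be perfect. Long-wavelength charge and spin fluctuations are both kept, without loss of spin-rotation invariance. The action follows from a single function, the Legendre transform of the energy of a displaced Fermi sea, which we give in closed form for the tight-binding band. Up to a Hartree term, this function is the phason Lagrangian. Its Hessian, dressed by a Stoner factor, is the metric of the nonlinear sigma model for the spin waves. Within the saddle-point approximation, the corrections are exponentially small in $1/U$. The phason and the spin waves, which are independent in the Gaussian theory, turn out to be coupled. A sliding SDW drags its spin waves, and a Zeeman field hybridizes the two modes. The phason decays into two spin waves at a rate that we calculate, proportional to $\omega^4$ in two dimensions and to $\omega^5$ in three.

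## I. Introduction

In a conductor made of weakly coupled chains, the two sheets of the Fermi surface nearly coincide after translation by a wave vector $\mathbf Q$. A repulsive interaction then drives the metal into an SDW state with a quasiparticle gap $2\Delta$ [1,2], as happens in the Bechgaard salts. When $\mathbf Q$ is incommensurate, there are two kinds of Goldstone modes. The phason slides the wave along the chains and carries the Fröhlich current [3]. The spin waves, or magnons, rotate its polarization.

These modes were first obtained as poles of response functions in the random-phase approximation (RPA) [4,5], and the phason was soon described by a phase Lagrangian [6]. Sengupta and Dupuis [7] derived both modes from the Hubbard model within one functional integral. They found a nonlinear sigma model (NL$\sigma$M) for the polarization and a separate Gaussian action for the phase. Their derivation uses a linearized, perfectly nested band. It omits the long-wavelength spin fluctuations, for which they had no rotation-invariant treatment.

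Later work extended such calculations to two coexisting SDWs [8], to quarter filling [9], and to the half-filled square lattice, where the uniform spin fluctuations were included [10]. Spin stiffnesses have now been computed on the lattice for spirals [11] and for stripes [12]. For commensurate order, anharmonic spin energies have been fitted to Hartree–Fock data [13]. None of these theories couples the phason to the magnons, and the two energies are also additive in the description of SDW defects of Ref. [14].

Nonlinear terms due to the shape of the band have been studied for charge-density waves [15]. In a single chain without long-range order, band curvature is known to couple spin and charge [16] and to let a charge boson decay into spin excitations [17]. To our knowledge, the nonlinear action of the ordered SDW has not been derived.

In this paper we derive that action. The advance over earlier work is threefold.

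1. The action holds to all orders in the phase gradient, for any band with two open Fermi sheets that the SDW gaps completely. It includes both the charge and the spin long-wavelength fluctuations. Its quadratic part reproduces Ref. [7] and the known Stoner factor.
2. The spin action is fixed by the phason action through the identity (2.15). This determines the coupling of any number of phasons to two magnons, at leading order in derivatives.
3. We obtain effects that are absent from the Gaussian theory: a drag of the magnons, a field-induced mixing of the modes, and an intrinsic phason lifetime.

Two ideas are borrowed. As in the theory of superfluids [18], we read off the nonlinear action from states in which the Goldstone fields have constant gradients. The picture of a moving density wave as a displaced Fermi sea goes back to Fröhlich [3] and to Allender, Bray and Bardeen [19]. What makes the calculation possible here is that a twisted, sliding SDW splits into two such Fermi seas.

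The action is derived in Sec. II. Section III treats the spin waves, and Sec. IV the phason and its decay.

We work at the same saddle-point level as Ref. [7], at $T=0$, without impurities or long-range Coulomb forces. Lattice spacings and $\hbar$ are set to unity.

## II. Effective action

We consider the Hubbard model

$$
H=\sum_{\mathbf k\sigma}[\epsilon(\mathbf k)-\mu]\,c^\dagger_{\mathbf k\sigma}c_{\mathbf k\sigma}+U\sum_{\mathbf r}n_{\mathbf r\uparrow}n_{\mathbf r\downarrow}
\tag{2.1}
$$

in $d=2$ or $3$ dimensions. The chains run along $x$, and $j$ labels the transverse directions. The band $\epsilon(\mathbf k)=\epsilon(-\mathbf k)$ is smooth, has a width of order $t_a$, and has two open Fermi sheets. It is otherwise arbitrary until Sec. II D.

With $\rho=c^\dagger c$ and $\mathbf S=c^\dagger\boldsymbol\sigma c/2$, one has $n_\uparrow n_\downarrow=\rho^2/4-(\hat{\mathbf e}\cdot\mathbf S)^2$ for any unit vector $\hat{\mathbf e}$. Following Ref. [20], we decouple both squares and average over $\hat{\mathbf e}$ at each site and time. The spin field and its direction combine into a vector $\mathbf m$. Integrating out the fermions gives the real-time action

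$$
S=-i\,\mathrm{Tr}\ln\big[i\partial_t-\hat\epsilon+\mu-V+\mathbf m\cdot\boldsymbol\sigma\big]+\int dt\sum_{\mathbf r}\frac{V^2-\mathbf m^2}{U}.
\tag{2.2}
$$

We do not require $\hat{\mathbf e}$ to vary slowly. The field $\mathbf m$ therefore contains the long-wavelength magnetization as well as the SDW, and Eq. (2.2) is manifestly rotation invariant. Its stationary points obey the time-dependent Hartree–Fock equations $V=U\langle\rho\rangle/2$ and $\mathbf m=U\langle\mathbf S\rangle$, and its second variation is the RPA. We define the effective action by setting all fields except the Goldstone fields to their stationary values.

### A. Gradient expansion

In the SDW state $\mathbf m\simeq2\Delta\,\mathbf n\cos\Theta$, with $\mathbf n$ a unit vector. We introduce the gradient of the full phase,

$$
X_\mu=\partial_\mu\Theta=(-\Omega,\mathbf Q),\qquad \mu=t,x,j .
\tag{2.3}
$$

Here $\mathbf Q$ is the local wave vector and $\Omega$ the sliding frequency. We do not assume that $X$ is close to its equilibrium value, only that $X$ and $\mathbf n$ vary slowly. Since the fermions and the eliminated fields are gapped, the action is local.

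Symmetry fixes its form. Incommensurability makes it invariant under a constant shift of $\Theta$. It is invariant under rotations of $\mathbf n$, and under $\mathbf n\to-\mathbf n$, which is equivalent to $\Theta\to\Theta+\pi$. Inversion combined with time reversal leaves $X$ unchanged and reverses the signs of $\partial_\mu X_\nu$ and of the electromagnetic field strengths. It thus forbids terms linear in either quantity with coefficients that depend only on $X$. The Lagrangian per site is

$$
\mathcal L=P(X)+\tfrac12G^{\mu\nu}(X)\,\partial_\mu\mathbf n\cdot\partial_\nu\mathbf n+\mathcal L_{\rm em}+\dots
\tag{2.4}
$$

The dots stand for terms such as $(\partial X)^2$ and $(\partial\mathbf n)^4$. We also leave out the topological term [7,21], which affects neither the equations of motion nor the perturbative amplitudes.

To find $P$ and $G^{\mu\nu}$, it is enough to evaluate the action for

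$$
\Theta=\mathbf Q\cdot\mathbf r-\Omega t,\qquad \mathbf n=(\cos\phi,\sin\phi,0),
\tag{2.5}
$$

with constant $\partial_\mu\phi$. On these configurations Eq. (2.4) equals $P+\frac12G^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi+O((\partial\phi)^4)$.

### B. Mean-field theory of the twisted, sliding state

The configuration (2.5) is invariant under $\Theta\to\Theta+\pi$ combined with a spin rotation by $\pi$ about $\hat{\mathbf z}$. Hence $m_x$ and $m_y$ contain only odd harmonics of $\Theta$, while $V$ and $m_z$ contain only even ones. The lowest harmonics are a constant $V$ and

$$
m_z=h,\qquad m_x-im_y=\Delta_+e^{i\Theta_+}+\Delta_-e^{-i\Theta_-},
\tag{2.6}
$$

where $\Theta_s=\Theta-s\phi\equiv\mathbf Q_s\cdot\mathbf r-\Omega_st$ for $s=\pm$. The field $h$ describes the long-wavelength magnetization. Higher harmonics are induced at order $\Delta^2$ or beyond, and change $\mathcal L$ by $O(\Delta^4)$. Here and below, $O(\Delta^4)$ is meant up to logarithms.

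Identifying $\pm$ with $\uparrow,\downarrow$, the mean-field Hamiltonian is

$$
H_{\rm MF}=\sum_{\mathbf k\sigma}[\epsilon(\mathbf k)-\mu+V-\sigma h]c^\dagger_{\mathbf k\sigma}c_{\mathbf k\sigma}
-\sum_{s,\mathbf k}\Delta_s\Big(e^{-i\Omega_st}c^\dagger_{\mathbf k+\mathbf Q_s/2,\,s}\,c_{\mathbf k-\mathbf Q_s/2,\,-s}+\text{H.c.}\Big).
\tag{2.7}
$$

Write $\mathbf k=(\kappa,\mathbf k_\perp)$. For $|\kappa|<\Lambda$, the second term pairs a right mover of spin $s$ with a left mover of spin $-s$. We take $\Lambda$ independent of $\Delta$, such that the windows contain the Fermi sheets and no state belongs to two pairs. The states between the windows are full, and the other unpaired states are empty.

We treat each pair exactly. Multiplying its right and left fields by $e^{\pm i\Omega_st/2}$ makes its Hamiltonian static, with levels

$$
E_{s,\pm}=\bar\epsilon_s+V-\mu\pm\sqrt{\xi_s^2+\Delta_s^2},
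\tag{2.8}
$$

where

$$
\begin{aligned}
2\bar\epsilon_s&=\epsilon(\mathbf k+\mathbf Q_s/2)+\epsilon(\mathbf k-\mathbf Q_s/2),\\
2\xi_s&=\epsilon(\mathbf k+\mathbf Q_s/2)-\epsilon(\mathbf k-\mathbf Q_s/2)-\Omega_s-2sh .
\end{aligned}
$$

In the window, $\xi_s$ increases with $\kappa$. We call its zero $\kappa_0(\mathbf k_\perp)$ and its slope there $\bar v(\mathbf k_\perp)$.

Two conditions are assumed.

- **Full gap.** All levels $E_{s,-}$ lie below the levels $E_{s,+}$, and each pair holds one electron in its lower level.
- **Incommensurability.** The couplings left out of the pairs do not connect a full state resonantly to an empty one.

When $\Omega_s$ and the warping are small compared with the bandwidth, a transfer $n\mathbf Q$ can be resonant only if $nQ_x$ is close to $0$ or $\pm Q_x$ modulo $2\pi$. For $n\le3$, every such process other than the pairing itself is excluded by keeping $2Q_x$, $3Q_x$ and $4Q_x$ away from multiples of $2\pi$. Resonances of higher order give rise to lattice pinning, which we neglect as in Ref. [7].

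Suppose that $\Omega_s$ is switched on and off slowly at fixed $\mathbf Q_s$. The change of variables above has unit Jacobian in each pair, and each pair follows its lower level. The fermionic Lagrangian is then minus the sum of the occupied levels. Such histories leave undetermined only a term linear in $\Omega_s$. Time reversal requires $\mathcal L$ to be even under $(\Omega_s,h)\to(-\Omega_s,-h)$. The expression found below has this property, so no linear term needs to be added.

#### 1. Fermi-sea contribution

We split $\sqrt{\xi_s^2+\Delta_s^2}$ into $|\xi_s|$ and a remainder. With $|\xi_s|$ alone, the right mover is occupied for $\kappa<\kappa_0$ and the left mover for $\kappa>\kappa_0$. We assign to sector $s$ the full states of spin $s$ with $k_x>0$ and those of spin $-s$ with $k_x<0$. At given $\mathbf k_\perp$, the band energy of this sector is $W(\kappa_0)/2\pi$, where

$$
W(\kappa)=\int_0^{\kappa+Q_x/2}\!dp\;\epsilon\Big(p,\mathbf k_\perp+\frac{\mathbf Q_\perp}2\Big)+\int_{\kappa-Q_x/2}^{0}\!dp\;\epsilon\Big(p,\mathbf k_\perp-\frac{\mathbf Q_\perp}2\Big)
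\tag{2.9}
$$

and $\mathbf Q=\mathbf Q_s$. The sector holds $Q_{sx}/2\pi$ electrons per site. The terms in $\Omega_s$ and $h$ add to its energy

$$
-\frac{\Omega_s+2sh}{2}\cdot\frac{(\Lambda+\kappa_0)-(\Lambda-\kappa_0)}{2\pi}=-\frac{(\Omega_s+2sh)\,\kappa_0}{2\pi}.
$$

The condition $\xi_s=0$ reads $W'(\kappa_0)=\Omega_s+2sh$. The sum of these energies is therefore a Legendre transform, and we define

$$
F(\Omega,\mathbf Q)=\frac1\pi\Big\langle\max_\kappa\big[\Omega\kappa-W(\kappa)\big]\Big\rangle .
\tag{2.10}
$$

From here on, $\langle\cdots\rangle$ denotes the average over $\mathbf k_\perp$. The maximum is the one at $\kappa_0$, where $W''=2\bar v$. Since $W$ is even under $\mathbf k\to-\mathbf k$, $F$ is even in $\Omega$. We obtain

$$
\mathcal L=\sum_s\Big[\tfrac12F(\Omega_s+2sh,\mathbf Q_s)-(V-\mu)\frac{Q_{sx}}{2\pi}\Big]+\frac{V^2-h^2}{U}+\mathcal L_\Delta ,
\tag{2.11}
$$

where $\mathcal L_\Delta$ collects everything that depends on $\Delta_s$.

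#### 2. Condensation energy

Integrating $\sqrt{\xi_s^2+\Delta_s^2}-|\xi_s|$ over $\kappa/2\pi$ gives $(\Delta_s^2/2\pi\bar v)\ln(1/\Delta_s)$, a regular term in $\Delta_s^2$, and $O(\Delta^4)$. The couplings outside the pairs have nonvanishing denominators, so in second order they only add to the regular term. Including $-(\Delta_+^2+\Delta_-^2)/U$ from Eq. (2.2), we have

$$
\mathcal L_\Delta=\sum_s\Delta_s^2\Big[\frac{\nu_s}2\Big(\ln\frac{D_s}{\Delta_s}+\frac12\Big)-\frac1U\Big]+O(\Delta^4),\qquad \nu_s=\Big\langle\frac1{\pi\bar v}\Big\rangle .
\tag{2.12}
$$

The energy $D_s$ is of the order of the bandwidth. The stationary point is

$$
\Delta_s=D_se^{-2/U\nu_s},\qquad \mathcal L_\Delta=\tfrac14\sum_s\nu_s\Delta_s^2 .
$$

Both $D_s$ and $\nu_s$ vary with $\mathbf Q_s$, $\Omega_s$ and $h$ on the scale of the band, and not on the scale of the gap. The reason is that a change of these parameters moves $\kappa_0$, and the gap moves with it. With $u=U\nu$, each derivative of $\mathcal L_\Delta$ therefore brings at most a factor of order $1/u$.

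It follows that $\mathcal L_\Delta$ corrects the coefficient of $n$ gradients by an amount of order $(\Delta/t_a)^2u^{-n}$ in band units. This vanishes faster than any power of $U$, and we drop it.

### C. Charge and spin fluctuations

Equation (2.11) is stationary in $V$ for $V=UQ_x/2\pi$, which corresponds to the density $\rho=Q_x/\pi$. Regarding $F$ as a function of $X$, we are left with

$$
\mathcal L=\frac12\sum_sF(X-sY)-\frac{h^2}U-\frac{U}{4\pi^2}X_x^2+\frac\mu\pi X_x,\qquad Y_\mu=\partial_\mu\phi+2h\,\delta_{\mu t}.
\tag{2.13}
$$

This holds to all orders in both $\partial\Theta$ and $\partial\phi$.

To extract $G^{\mu\nu}$, we expand the first term as $F+\frac12F^{\mu\nu}Y_\mu Y_\nu$, where $F^{\mu\nu}=\partial^2F/\partial X_\mu\partial X_\nu$. Equation (2.10) gives $F^{tt}=\nu/2$, so that $u=2UF^{tt}$, which we take to be less than one. The terms containing $h$ are

$$
2hF^{t\mu}\partial_\mu\phi-(1-u)\frac{h^2}{U}.
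$$

They are stationary for $h=UF^{t\mu}\partial_\mu\phi/(1-u)$, where they equal $U(F^{t\mu}\partial_\mu\phi)^2/(1-u)$. Comparison with Eq. (2.4) gives our main result:

$$
\boxed{\;P(X)=F(X)-\frac U{4\pi^2}X_x^2+\frac\mu\pi X_x\;}
\tag{2.14}
$$

$$
\boxed{\;G^{\mu\nu}(X)=F^{\mu\nu}+\frac{2U\,F^{\mu t}F^{t\nu}}{1-2UF^{tt}}\;}
\tag{2.15}
$$

The electromagnetic coupling follows from uniform potentials. A scalar potential adds $eA_0$ to the electron energies. A vector potential replaces $W(\kappa)$ by $W(\kappa-eA_x)$, up to terms of zero average, and so adds $eA_x\Omega/\pi$ to $F$. Its transverse components only shift $\mathbf k_\perp$. Thus

$$
\mathcal L_{\rm em}=-\frac e\pi\big(A_0\,\partial_x\Theta+A_x\,\partial_t\Theta\big).
\tag{2.16}
$$

The familiar anomaly term is therefore unchanged at any strain and sliding frequency.

### D. Tight-binding band

For $\epsilon(\mathbf k)=-2t_a\cos k_x-2\sum_jt_j\cos k_j$, Eq. (2.9) gives

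$$
\Omega\kappa-W=2v\cos\kappa+w\kappa+(\text{a term of zero average}),
$$

with

$$
v=2t_a\sin\frac{Q_x}2,\qquad w=\Omega-4\sum_jt_j\sin\frac{Q_j}2\,\sin k_j .
$$

The maximum is at $\sin\kappa_0=w/2v$, so that

$$
F=\frac1\pi\Big\langle\sqrt{4v^2-w^2}+w\arcsin\frac w{2v}\Big\rangle .
\tag{2.17}
$$

Equations (2.14)–(2.17) give the action in closed form. The static energy is lowest at $Q_j=\pi$.

The gap condition sets the range of validity. Take $d=2$, $t_y\equiv t_b\ll t_a$, and $\mathbf Q=(2k_F,\pi)$ with $k_F<\pi/2$. At the crossing point,

$$
\bar\epsilon\simeq\text{const}+\frac{t_b'}{4t_b^2}(\Omega-4t_b\sin k_y)^2,\qquad t_b'=\frac{t_b^2\cos k_F}{4t_a\sin^2k_F}.
$$

To leading order in $\kappa_0$, the gap is open as long as $\bar\epsilon$ varies by less than $2\Delta$ with $k_y$. At rest this is the usual condition $2t_b'<\Delta$ [22]. In motion it requires $|\Omega|<\Omega_c$, where

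$$
\Omega_c=\begin{cases}4t_b\big[(\Delta/2t_b')^{1/2}-1\big], & 2t_b'<\Delta\le8t_b',\\[2pt] t_b\,\Delta/2t_b', & \Delta\ge8t_b'.\end{cases}
\tag{2.18}
$$

The action thus covers sliding frequencies of order $t_b$, far above the gap.

For small deviations we write $\Theta=2k_Fx+\pi\sum_jr_j+\theta$, and denote derivatives of $\theta$ and $\mathbf n$ by subscripts. Equation (2.17) gives $F=2v/\pi+\langle w^2\rangle/4\pi v+\dots$, with $\langle w^2\rangle=\Omega^2+8\sum_jt_j^2\sin^2(Q_j/2)$. We drop total derivatives and corrections of relative order $t_j^2/t_a^2$. To cubic order,

$$
F=\frac{\chi_0}2\Big[\theta_t^2-v_F^2\theta_x^2-\sum_jv_j^2\theta_j^2\Big]-\frac{\gamma\chi_0}2\,\theta_x\Big[\theta_t^2+\frac{v_F^2}3\theta_x^2-\sum_jv_j^2\theta_j^2\Big],
\tag{2.19}
$$

where

$$
v_F=2t_a\sin k_F,\qquad v_j^2=2t_j^2,\qquad \chi_0=\frac1{2\pi v_F},\qquad \gamma=\frac{d\ln v}{dQ_x}=\frac12\cot k_F .
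$$

At equilibrium $u=U/\pi v_F$. Dropping $\mathcal L_\Delta$ is also justified for the small transverse coefficients. Its dependence on $Q_j$ starts at order $t_j^2$, like that of $F$, because the terms linear in $t_j$ average to zero.

## III. Spin-wave mode

### A. NL$\sigma$M in a sliding SDW

Equation (2.15) implies $G^{t\mu}=F^{t\mu}/(1-u)$. Completing the square in $\partial_t\mathbf n$, we find

$$
\mathcal L_{\rm spin}=\frac\chi2\big(\partial_t\mathbf n+\mathbf v_d\cdot\nabla\mathbf n\big)^2-\frac12K^{ik}\,\partial_i\mathbf n\cdot\partial_k\mathbf n,
\tag{3.1}
$$

where $i$ and $k$ are spatial indices and

$$
\chi=\frac{F^{tt}}{1-u},\qquad v_d^i=\frac{F^{ti}}{F^{tt}},\qquad K^{ik}=\frac{F^{ti}F^{tk}}{F^{tt}}-F^{ik}.
\tag{3.2}
$$

The interaction enters only the susceptibility $\chi$. It cancels from the drift velocity $\mathbf v_d$ and from the stiffness $K^{ik}$, for every band, strain and sliding frequency.

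At equilibrium, Eq. (2.19) gives $\mathbf v_d=0$, $K^{xx}=\chi_0v_F^2$ and $K^{jj}=\chi_0v_j^2$. These are the stiffnesses of Ref. [7]. The susceptibility is $\chi=\chi_0/(1-u)$, so the spin-wave velocities are

$$
c_x=v_F\sqrt{1-u},\qquad c_j=v_j\sqrt{1-u}.
\tag{3.3}
$$

This is the Stoner renormalization known from the RPA [1].

When the SDW slides at velocity $v_{\rm sl}=\Omega/2k_F$, the magnon frequency is shifted by $\mathbf v_d\cdot\mathbf p$. To first order in $\Omega$,

$$
v_d^x=\gamma\Omega=k_F\cot k_F\;v_{\rm sl}.
\tag{3.4}
$$

The drag is partial, and its sign reverses above half filling. A Doppler shift has been predicted for normal currents in antiferromagnetic metals [23]. Here it is produced by the collective current of a gapped state.

Galilean invariance provides a check to all orders in $\Omega$. For the chain dispersion $k_x^2/2m$ and no transverse hopping, Eq. (2.10) gives

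$$
\pi F=\frac{m\Omega^2}{2Q_x}-\frac{Q_x^3}{24m}.
$$

Equation (3.2) then yields $v_d^x=\Omega/Q_x$, with $\chi$ and $K^{xx}$ independent of $\Omega$, as it must.

### B. Coupling to the phason

To first order in $\theta$, Eq. (2.19) gives

$$
\begin{gathered}
F^{tt}=\chi_0(1-\gamma\theta_x),\qquad F^{xx}=-\chi_0v_F^2(1+\gamma\theta_x),\qquad F^{jj}=-\chi_0v_j^2(1-\gamma\theta_x),\\
F^{tx}=-\gamma\chi_0\theta_t,\qquad F^{xj}=\gamma\chi_0v_j^2\theta_j .
\end{gathered}
$$

Substituting in Eq. (2.15), we obtain the cubic phason–magnon coupling

$$
\mathcal L_3=\frac{\gamma\chi}2\Big\{-\theta_x\Big[\frac{\mathbf n_t^2}{1-u}+c_x^2\mathbf n_x^2-\sum_jc_j^2\mathbf n_j^2\Big]-2\theta_t\,\mathbf n_t\!\cdot\mathbf n_x+2\sum_jc_j^2\theta_j\,\mathbf n_x\!\cdot\mathbf n_j\Big\}.
\tag{3.5}
$$

It is proportional to the band curvature $\gamma$, and so cannot be obtained from a linearized band.

### C. Zeeman field

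A Zeeman energy $-\omega_HS^z$ keeps $\mathbf n$ in the $xy$ plane. It adds $\omega_H/2$ to $h$ in the fermion levels, which amounts to $\partial_t\phi\to\partial_t\phi+\omega_H$ in Eq. (2.13). To first order in $\omega_H$, Eq. (3.5) then produces a bilinear term,

$$
\mathcal L_{\rm mix}=-\gamma\chi\omega_H\Big[\frac{\theta_x\phi_t}{1-u}+\theta_t\phi_x\Big].
\tag{3.6}
$$

A sliding SDW therefore carries the spin current $\partial\mathcal L/\partial\phi_x=\chi\omega_Hv_d^x$. The phason also hybridizes with the gapless magnon. For $u\ll1$, Eq. (3.6) leads to

$$
(\omega^2-\omega_{\rm ph}^2)(\omega^2-\omega_{\rm sw}^2)=(2\gamma\omega_H\,\omega p_x)^2,
\tag{3.7}
$$

where $\omega_{\rm ph}$ and $\omega_{\rm sw}$ are the zero-field frequencies. As $u\to0$, the velocities along the chains become $v_F\pm\gamma\omega_H$. These are the Fermi velocities of the two spin species, which is a further check of Eq. (3.5).

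## IV. Phason mode

### A. Equation of motion

Varying Eq. (2.4) with respect to $\Theta$ gives

$$
\partial_\mu\Big[\frac{\partial P}{\partial X_\mu}+\frac12\frac{\partial G^{\alpha\beta}}{\partial X_\mu}\,\partial_\alpha\mathbf n\cdot\partial_\beta\mathbf n\Big]=-\frac e\pi E_x .
\tag{4.1}
$$

The current is $j_x=e\Omega/\pi$. In a uniform field and with $\mathbf n$ constant, Eq. (4.1) reduces to $d\langle\kappa_0\rangle/dt=eE_x$. Together with $W'(\kappa_0)=\Omega$, this determines the nonlinear Fröhlich current as long as the gap is open.

In linear response $\sigma_{xx}=i\mathcal D/\omega$, with $\mathcal D=(2e^2/\pi)\langle1/\bar v\rangle^{-1}$. The total weight fixed by the f-sum rule is $e^2\sum_\sigma\int_{\mathbf k}n_{\mathbf k}\,\partial^2\epsilon/\partial k_x^2=(2e^2/\pi)\langle\bar v\rangle$. The phason thus carries the fraction $1/(\langle\bar v\rangle\langle1/\bar v\rangle)$. It exhausts the sum rule, as in Ref. [7], only when $\bar v$ is independent of $\mathbf k_\perp$.

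Expanding Eq. (2.14) about any uniform state gives the same $\mathbf v_d$ and $K^{ik}$ as for the magnons. The two spectra are therefore related by

$$
(\omega_{\rm ph}-\mathbf v_d\cdot\mathbf p)^2=\frac{(\omega_{\rm sw}-\mathbf v_d\cdot\mathbf p)^2}{1-u}+\frac{U}{\pi^2\nu}\,p_x^2 .
\tag{4.2}
$$

For $U>0$ and any band, the phason is faster than the magnon in every direction. A magnon therefore cannot emit a phason, but a phason can always decay into two magnons.

For the tight-binding band at equilibrium, with $b=\sum_jv_j^2p_j^2$,

$$
\omega_{\rm ph}^2=(1+u)v_F^2p_x^2+b,\qquad M^2\equiv\omega_{\rm ph}^2-\omega_{\rm sw}^2=u\,(2v_F^2p_x^2+b).
\tag{4.3}
$$

The first relation agrees with Ref. [7].

### B. Decay into two spin waves

We rescale momenta as $\zeta=c_xp_x$ and $\eta_j=c_jp_j$. The magnons then have unit velocity. Their energy–momentum vectors $k_a=(\omega_a,\zeta_a,\boldsymbol\eta_a)$, $a=1,2$, are null for the Minkowski product. The phason $p=(\omega,\zeta,\boldsymbol\eta)=k_1+k_2$ has $p\cdot p=M^2$, so that

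$$
k_1\cdot k_2=p\cdot k_1=p\cdot k_2=M^2/2 .
$$

For either magnon polarization, Eq. (3.5) gives the amplitude $(\gamma\chi/c_x)\mathcal V$ up to a phase. With $g=u/(1-u)$,

$$
\begin{aligned}
\mathcal V&=-\zeta\big[(1+g)\omega_1\omega_2+\zeta_1\zeta_2-\boldsymbol\eta_1\!\cdot\boldsymbol\eta_2\big]-\zeta_2(\omega\omega_1-\boldsymbol\eta\cdot\boldsymbol\eta_1)-\zeta_1(\omega\omega_2-\boldsymbol\eta\cdot\boldsymbol\eta_2)\\
&=-\zeta\big[k_1\!\cdot k_2+g\omega_1\omega_2+2\zeta_1\zeta_2\big]-\zeta_2(p\cdot k_1+\zeta\zeta_1)-\zeta_1(p\cdot k_2+\zeta\zeta_2).
\end{aligned}
$$

Hence

$$
\mathcal V=-\zeta R,\qquad R=M^2+g\,\omega_1\omega_2+4\zeta_1\zeta_2 .
\tag{4.4}
$$

In the golden rule, the factor $2$ for the polarizations cancels the factor $1/2$ for identical magnons. The fields are normalized by $(2\chi_0\omega)^{-1/2}$ and $(2\chi\omega_a)^{-1/2}$. The decay rate is

$$
\Gamma=\frac{\gamma^2p_x^2}{2\chi_0\,\omega}\int\frac{d^dk_1}{(2\pi)^d}\,\frac{2\pi\delta(\omega-\omega_1-\omega_2)}{4\omega_1\omega_2}\,R^2 ,
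\tag{4.5}
$$

where the integral is over the unscaled momentum. After rescaling, the measure is the invariant two-body phase space. Its volume is $\Phi_2=1/4M$ in two dimensions and $\Phi_3=1/8\pi$ in three. Therefore

$$
\Gamma=\frac{\pi\gamma^2\,p_x^2\;\Phi_d\;\overline{R^2}}{(1-u)^{d/2}\,\omega\prod_jv_j}.
\tag{4.6}
$$

The phase-space average, computed in Appendix A, is

$$
\overline{R^2}=\frac{(d^2-1)Z^2-uM^2b}{d(d+2)}+\frac{d-1}{2d}\,gM^2Z+\frac{g^2M^4}{16},
\tag{4.7}
$$

with $Z=v_F^2p_x^2+\frac54u\,(v_F^2p_x^2+b)$.

For $u\ll1$ and a fixed direction with $p_x\ne0$, these formulas reduce to

$$
\Gamma_{d=2}=\frac{3\pi\cot^2k_F}{128}\,\frac{v_F^4\,p_x^6}{v_y\,\omega\sqrt{u\,(2v_F^2p_x^2+v_y^2p_y^2)}},\qquad
\Gamma_{d=3}=\frac{\cot^2k_F}{60}\,\frac{v_F^4\,p_x^6}{v_yv_z\,\omega}.
\tag{4.8}
$$

The rate scales as $\omega^{d+2}$, and vanishes at this order for a purely transverse phason. In two dimensions it is enhanced by $u^{-1/2}$, because the magnons are emitted almost collinearly. These are the leading terms as $\mathbf p\to0$. In particular, $M^2$ must exceed the dispersive corrections to the spectra, which requires $\omega\ll\sqrt u\,\Delta$.

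The only other cubic process is decay into two phasons. Appendix B shows that the phason dispersion bends downward for $\mathbf p_\perp\neq0$, which closes this channel. Equation (4.6) is then the full width at second order in the cubic vertices. In a narrow cone around the chain axis we have not determined the sign of the curvature. There, Eq. (4.6) is only the two-magnon part of the width.

## V. Conclusion

The low-energy action of a fully gapped, incommensurate SDW at weak coupling is determined by the single function $F$ of Eq. (2.10). This function gives the phason Lagrangian to all orders in the phase gradient. Through Eq. (2.15), it also gives the spin susceptibility, drift velocity and stiffness in any strained or sliding state.

The independence of the phason and the magnons is a property of the Gaussian theory. Beyond it, the sliding condensate drags the magnons and, in a magnetic field, carries spin. The phason also acquires a finite lifetime in a clean system at zero temperature. Its relative width, of order $\omega^3/(\sqrt u\,t_a^2t_b)$ in two dimensions, is very small, and impurities should mask it in present materials. The drag and the field-induced mixing are of first order in the coupling $\gamma$ and should be easier to observe.

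The form (2.4) relies only on symmetry and on the gap. The coefficients, like those of Ref. [7], are saddle-point values. They do not include Fermi-liquid corrections of order $U^2$, or the one-dimensional logarithmic renormalizations between the scales $t_a$ and $t_b$ [24].

## Appendix A: Phase-space average

Write $k_{1,2}=(p\pm M\hat q)/2$, where $\hat q$ is a spacelike unit vector orthogonal to $p$. In the rest frame of $p$, it is uniformly distributed on the sphere in $d$ dimensions. Let $\pi^{\mu\nu}=p^\mu p^\nu/M^2-\mathrm{diag}(1,-1,\dots)^{\mu\nu}$. Then

$$
\overline{\hat q^\mu\hat q^\nu}=\frac{\pi^{\mu\nu}}d,\qquad
\overline{\hat q^\mu\hat q^\nu\hat q^\alpha\hat q^\beta}=\frac{\pi^{\mu\nu}\pi^{\alpha\beta}+\pi^{\mu\alpha}\pi^{\nu\beta}+\pi^{\mu\beta}\pi^{\nu\alpha}}{d(d+2)} .
\tag{A1}
$$

The components that we need are $M^2\pi^{tt}=\omega^2-M^2$, $M^2\pi^{xx}=\zeta^2+M^2$ and $M^2\pi^{tx}=\omega\zeta$. They satisfy $M^4[\pi^{tt}\pi^{xx}-(\pi^{tx})^2]=M^2\boldsymbol\eta^2$.

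Equation (4.4) becomes $R=Z+gM^2/4-T$, with

$$
T=M^2\Big(\frac g4\hat q_t^2+\hat q_x^2\Big),\qquad Z=\frac g4(\omega^2-M^2)+\zeta^2+M^2 .
$$

Equation (A1) gives

$$
\overline T=\frac Zd,\qquad \overline{T^2}=\frac{3Z^2-gM^2\boldsymbol\eta^2}{d(d+2)} .
\tag{A2}
$$

On the phason branch, $\zeta^2=(1-u)v_F^2p_x^2$ and $\boldsymbol\eta^2=(1-u)b$. Then $g\boldsymbol\eta^2=ub$, and $Z$ takes the value quoted in Sec. IV B. Expanding $\overline{R^2}$ yields Eq. (4.7).

## Appendix B: Curvature of the phason dispersion

For $\Delta\ll t_j\ll t_a$, the largest four-derivative terms are those of order $1/\Delta^2$. They can be obtained from the linearized band. At fixed $\mathbf k_\perp$, each pair is described by the one-dimensional Dirac Hamiltonian

$$
-i\tau_3\mathsf D-\Delta(e^{i\theta}\tau_++\text{H.c.})+V,\qquad \mathsf D=v_F\partial_x+2\sum_jt_j\cos k_j\,\partial_j ,
$$

where the Pauli matrices $\tau$ act on right and left movers.

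The chiral rotation $e^{i\tau_3\theta/2}$ makes the gap constant and adds the potential $\mathsf D\theta/2+\tau_3\theta_t/2$. The filled band then feels the effective field

$$
\mathcal E=\tfrac12(\partial_t^2-\mathsf D^2)\theta-\mathsf DV,\qquad V=\text{const}+\tfrac12uv_F\theta_x ,
$$

which takes the place of $\mathbf v\cdot e\mathbf E$. Its polarization adds $(\nu/6\Delta^2)\langle\mathcal E^2\rangle$ to the Lagrangian. The coefficient is that of the polarization tensor of Ref. [7].

Let $a=2\sum_jt_jp_j\cos k_j$, so that $\langle a^2\rangle=b$. On the phason branch, $2\mathcal E=[a^2-b+(2+u)v_Fp_xa]\theta$. First-order perturbation theory then gives

$$
\omega^2=\omega_{\rm ph}^2-\frac{(2+u)^2v_F^2p_x^2\,b+\langle(a^2-b)^2\rangle}{6\Delta^2}.
\tag{B1}
$$

The correction is strictly negative when $\mathbf p_\perp\ne0$. An acoustic branch with downward curvature cannot decay into two of its own quanta at small momentum [25].
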